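\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\begin{document}
\title{The inversion enumerator for trees is not\\ coefficientwise Hankel-totally positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sokal conjectured that every minor of the Hankel matrix of the inversion enumerators for trees $I_n(y)$ is a polynomial with nonnegative coefficients. We disprove this conjecture: there are minors of arbitrarily large order with a negative coefficient. In particular, no branched continued fraction with coefficientwise nonnegative weights generates these polynomials. In contrast, the normalised polynomials $I_{n+1}(y)/n!$ do have a totally positive production matrix.

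The proof uses orthogonal polynomials. We first show that coefficientwise positivity would force the existence, for complex $y$ near $1$, of quasi-orthogonal polynomials that behave like Laguerre polynomials outside a sector. Next, we use their Pad\'e-type approximants to approximate the exponential generating function along the negative real axis. Finally, we show that this approximation is incompatible with a Stokes phenomenon for the deformed exponential function.
\end{abstract}

\tableofcontents

\section{Introduction and motivation}
The branched continued fractions of P\'etr\'eolle, Sokal and Zhu \cite{PSZ} were designed to prove that sequences of combinatorial polynomials are coefficientwise Hankel-totally positive. Their link with multiple orthogonal polynomials was set up in \cite{SokalMOP} and worked out for ratios of hypergeometric series by Lima \cite{Lima}. There it serves to establish positivity. Here we use orthogonal polynomials to refute positivity, for one of the original test cases of the theory.

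Our object of study is the inversion enumerator for trees $I_n(y)$ of Mallows and Riordan \cite{MR}:
\[
I_1=I_2=1,\qquad I_3=2+y,\qquad I_4=6+6y+3y^2+y^3,\qquad\dots
\]
It also counts parking functions by area \cite{Kreweras}, it is the value at $(1,y)$ of the Tutte polynomial of the complete graph $K_n$, and $v^{n-1}I_n(1+v)$ counts connected graphs by edges. In 2014, Sokal \cite{SokalTalk} made the following conjectures, supported by computations for $10\times10$ Hankel matrices.
\begin{enumerate}
\item[(A)] The sequence $(I_{n+1}(y))_{n\ge0}$ is coefficientwise Hankel-totally positive.
\item[(B)] The sequence $(I_{n+1}(y)/n!)_{n\ge0}$ is coefficientwise Hankel-totally positive.
\end{enumerate}

The two sequences differ by the Pochhammer symbol $(1)_n=n!$. For sequences of real numbers such a factor is harmless, because entrywise products of Stieltjes moment sequences are again Stieltjes moment sequences; see \cite[\S8.1]{Lima} for a typical use. Products of Pochhammer symbols are even coefficientwise Hankel-totally positive in their parameters \cite{PSZ}. Moreover, at $y=1$ we have $I_{n+1}(1)=(n+1)^{n-1}$, and several polynomial refinements of these numbers are known to be coefficientwise Hankel-totally positive \cite{SokalTrees}. All of this speaks in favour of (A), which to our knowledge has remained open.

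\emph{We prove that \textup{(B)} is true and \textup{(A)} is false.} The proof of (B) is short, it amounts to Kreweras' description of $I_n(y)$ by parking functions, and it may be known to experts. The disproof of (A), Theorem \ref{main}, is our main result. It is an asymptotic argument by contradiction, and it does not exhibit a particular negative coefficient.

The idea is as follows. When $y<1$ is real and $1-y$ is of order $1/N$, the Hankel determinants of order $N$ are close to those of a Laguerre weight. If (A) holds, the same determinants are also controlled on the circle $|y|=1$. Interpolating between the two bounds, we find that the moment functional is nearly supported in a sector around $\R^+$ even for complex $y$. But for complex $y$ the poles of the exponential generating function lie along a spiral, and the spiral crosses the negative axis.

Several ingredients are borrowed. The interpolation is of the type introduced by Stein \cite{Stein}. The treatment of spurious poles of rational approximants is in the spirit of Gonchar \cite{Gonchar}. Gaussian integrals of the kind in Section \ref{Stokes} were used to study connected graphs by Flajolet, Salvy and Schaeffer \cite{FSS}.

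The paper is organised as follows. Section \ref{Background} collects background material. In Section \ref{Hankel}, we prove (B) and state the main theorem. In Section \ref{Quasi}, we assume (A) and construct quasi-orthogonal polynomials for complex $y$. In Section \ref{Pade}, we deduce an approximation property of the exponential generating function. Section \ref{Stokes}, which is independent of (A), describes this function near the point where its poles reach the negative axis. In Section \ref{Proof}, we show that the two descriptions contradict each other.

\section{Background}\label{Background}

\subsection{Total positivity and production matrices}
A matrix with entries in $\R[y]$ is \emph{coefficientwise totally positive} if all its minors have nonnegative coefficients. A sequence $(a_n)_{n\ge0}$ is \emph{coefficientwise Hankel-totally positive} if the matrix $(a_{i+j})_{i,j\ge0}$ has this property. A real sequence is Hankel-totally positive if and only if it is the moment sequence of a positive measure on $[0,\infty)$.

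If a row-finite matrix $\Pi$ is coefficientwise totally positive, then $((\Pi^n)_{0,0})_{n\ge0}$ is coefficientwise Hankel-totally positive \cite[\S9]{PSZ}. We call $\Pi$ a \emph{production matrix} for this sequence. An $m$-branched S-fraction with coefficientwise nonnegative weights has such a production matrix, namely a product of $m+1$ bidiagonal matrices \cite[Prop.~8.2]{PSZ}.

\subsection{The inversion enumerator}
An inversion of a tree on $\{1,\dots,n\}$ is a pair of vertices $i>j$ such that $i$ lies on the path from $1$ to $j$. The polynomial $I_n(y)$ counts these trees by inversions. It has degree $\binom{n-1}{2}$, and $I_n(1)=n^{n-2}$.

The \emph{deformed exponential function}
\[
F(x)=\sum_{n\ge0}y^{n(n-1)/2}\,\frac{x^n}{n!}
\]
satisfies $F'(x)=F(yx)$ and is entire for $|y|\le1$. The formula of Mallows and Riordan \cite{MR} can be written as
\begin{equation}\label{MRformula}
J(t):=\sum_{n\ge0}I_{n+1}(y)\frac{t^n}{n!}=\frac{F'(x)}{F(x)}=\frac{F(yx)}{F(x)}
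\qquad\text{with}\quad x=\frac{t}{y-1}.
\end{equation}

\subsection{Laguerre polynomials}
Let $\cP_m$ be the space of complex polynomials of degree less than $m$, and let $\|p\|^2=\int_0^\infty|p(z)|^2e^{-z}\dd z$. The Laguerre polynomials $L_n$, with $L_n(0)=1$, are orthonormal for this norm. The leading coefficient of $L_n$ is $(-1)^n/n!$, its zeros lie in $(0,4n)$, and (see \cite[Ch.~V]{Szego})
\begin{equation}\label{Lag}
\frac{z^j}{j!}=\sum_{a=0}^j(-1)^a\binom ja L_a(z),\qquad
L_n(\xi z)=\sum_{a=0}^n\binom na\xi^a(1-\xi)^{n-a}L_a(z).
\end{equation}
We write $\Sigma_\theta=\{x\ne0:|\arg x|\ge\theta\}$, with $\arg x\in(-\pi,\pi]$.

\begin{lemma}\label{eval}
If $p\in\cP_m$ and $x\in\Sigma_{\pi/8}$, then $|p(x)|\le3\sqrt m\,|L_m(x)|\,\|p\|$. In particular, $|L_m(x)|\ge1/(3\sqrt m)$.
\end{lemma}
\begin{proof}
Gauss quadrature at the zeros $z_k$ of $L_m$ gives $\|p\|^2=\sum_k|p(z_k)|^2/(z_kL_m'(z_k)^2)$. Lagrange interpolation and the Cauchy--Schwarz inequality then give
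\[
|p(x)|^2\le|L_m(x)|^2\,\|p\|^2\sum_k\frac{z_k}{|x-z_k|^2}.
\]
Now use $|x-z_k|\ge z_k\sin(\pi/8)\ge z_k/3$ and $\sum_k1/z_k=-L_m'(0)=m$.
\end{proof}

\subsection{Tools from complex analysis}
Besides the three-lines theorem, we use the following standard facts. In the first two, $E$ is a closed disc or a nondegenerate segment.

\emph{Two-constants theorem} \cite[Th.~4.3.7]{Ransford}. If $E$ and a compact set $C$ lie in a domain $\Omega$, there is $\omega\in(0,1]$ with the following property. Whenever $g$ is holomorphic with $|g|\le M$ on $\Omega$ and $|g|\le M'\le M$ on $E$, we have $|g|\le M'^{\,\omega}M^{1-\omega}$ on $C$.

\emph{Bernstein's lemma} \cite[Th.~5.5.7]{Ransford}. For each bounded set $C$ there is $c\geq1$ such that $\sup_C|p|\le c^{\deg p}\sup_E|p|$ for all polynomials $p$.

\emph{Compactness.} Let $v_N\le0$ be subharmonic on a domain, with $\sup_Cv_N\to0$ for some compact subset $C$. Then $v_N\to0$ in $L^1_{\rm loc}$. This follows from \cite[Th.~4.1.9]{Hormander} and the maximum principle.

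\section{Hankel matrices of the inversion enumerator}\label{Hankel}
In this section we prove (B), we state our main theorem, and we derive from (B) the estimates for real $y$ that are needed later.

\begin{theorem}\label{normalised}
Let $\Pi$ be the lower-Hessenberg matrix with entries $\pi_{i,j}=y^j/(i-j+1)!$ for $0\le j\le i+1$. Then $I_{n+1}(y)/n!=(\Pi^n)_{0,0}$, and this sequence is coefficientwise Hankel-totally positive.
\end{theorem}
\begin{proof}
We have $F^{(k)}(x)=y^{k(k-1)/2}F(y^kx)$. Expanding $F(yx)=F(x+t)$ by Taylor's formula and using \eqref{MRformula}, we get
\begin{equation}\label{Luk}
J(t)=\sum_{k\ge0}\frac1{k!}\prod_{i=0}^{k-1}y^it\,J(y^it).
\end{equation}
This equation has a unique formal power series solution.

On the other hand, $(\Pi^n)_{0,0}$ counts walks of length $n$ from $0$ to $0$ in the nonnegative integers, where a step from $i$ to $j\ge i-1$ has weight $y^i/(j-i+1)!$. If the first step goes to height $k-1$, we cut the rest of the walk at its first visits to the heights $k-2,\dots,0$. This shows that the generating function of the walks also satisfies \eqref{Luk}.

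Finally, the Toeplitz matrix of $e^z=\lim(1+z/k)^k$ is totally positive, as a limit of products of nonnegative bidiagonal matrices. The matrix $\Pi$ is a submatrix of it multiplied by $\operatorname{diag}(y^j)$, so $\Pi$ is coefficientwise totally positive.
\end{proof}

\begin{corollary}
For every real $y\ge0$, $(I_{n+1}(y))_{n\ge0}$ is a Stieltjes moment sequence. Moreover, all $2\times2$ minors of $(I_{i+j+1}(y))_{i,j\ge0}$ have nonnegative coefficients.
\end{corollary}
\begin{proof}
Multiply the sequence in Theorem \ref{normalised} by the moment sequence $n!$. For the second claim, note that the entrywise product of $2\times2$ matrices $A$ and $B$ has determinant $b_{11}b_{22}\det A+a_{12}a_{21}\det B$.
\end{proof}

In spite of this corollary, the following holds.

\begin{theorem}\label{main}
The Hankel matrix $(I_{i+j+1}(y))_{i,j\ge0}$ has minors of arbitrarily large order with at least one negative coefficient. In particular, \textup{(A)} is false.
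\end{theorem}

Consequently, $(I_{n+1}(y))_{n\geq0}$ has no coefficientwise totally positive production matrix, and no $m$-branched S-fraction with weights in $\R_{\ge0}[y]$ for any $m$. Multivariate refinements, such as the Tutte polynomials of the complete graphs, are not coefficientwise Hankel-totally positive either.

The proof of Theorem \ref{main} occupies the rest of the paper. It is convenient to rescale. We define numbers $c_n$, a linear functional $u_y$ and a function $f_y$ by
\[
c_n=c_n(y)=e^{-n}I_{n+1}(y),\qquad u_y[z^n]=c_n,\qquad f_y(t)=\sum_{n\ge0}c_n\frac{t^n}{n!}=J(t/e).
\]
Since $(n+1)^{n-1}\le e^nn!$, we have
\begin{equation}\label{cn}
|c_n(y)|\le n!\qquad\text{for }|y|\le1.
\end{equation}

\begin{lemma}\label{real}
\textup{(a)} If $0\le y\le1$, then $|u_y[p_1p_2]|\le M\|p_1\|\,\|p_2\|$ for all $p_1,p_2\in\cP_M$.

\textup{(b)} Fix $\kappa>0$, and let $y=e^{-\kappa/N}$ and $\xi_N=1-2N^{-1/2}\log N$. For all large $N$, every polynomial $p$ that is nonnegative on $\R^+$ satisfies
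\[
u_y[p]\ge\frac1N\int_0^\infty p(z)\,e^{-z/\xi_N}\dd z.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{normalised} and \eqref{cn}, the numbers $c_n(y)/n!$ are the moments of a probability measure $\nu_y$ on $[0,1]$. Hence
\begin{equation}\label{mixture}
u_y[p]=\int_0^1\!\!\int_0^\infty p(\xi z)\,e^{-z}\,\dd z\,\dd\nu_y(\xi).
\end{equation}
By \eqref{Lag}, $\|L_n(\xi\,\cdot)\|\le1$ for $0\le\xi\le1$. So $\|p(\xi\,\cdot)\|\le\sqrt M\|p\|$ on $\cP_M$, which gives (a).

For (b), take $l=\lceil\sqrt N\rceil$. By Stirling's formula,
\[
\frac{c_l(y)}{l!}\ge y^{l(l-1)/2}\,\frac{c_l(1)}{l!}\ge c\,N^{-3/4}
\]
with $c=c(\kappa)>0$. The left-hand side is at most $\xi_N^l+\nu_y([\xi_N,1])$, and $\xi_N^l\le N^{-2}$. Thus $\nu_y([\xi_N,1])\ge1/N$ for large $N$. It remains to use \eqref{mixture} and the inequality $\xi^{-1}e^{-z/\xi}\ge e^{-z/\xi_N}$ for $\xi_N\le\xi\le1$.
\end{proof}

\section{Quasi-orthogonal polynomials for complex values of $y$}\label{Quasi}
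In this section and the next, we assume that Theorem \ref{main} is false, that is:
\begin{enumerate}
\item[(P)] all minors of sufficiently large order of $(c_{i+j}(y))_{i,j\ge0}$ have nonnegative coefficients.
\end{enumerate}
We fix $\varphi\in(0,\pi/14]$, $\kappa>0$ and a positive integer $q$, and we let $N\to\infty$ through the multiples of $q$. Implied constants may depend on the fixed parameters. We put
\[
s=N/q,\qquad K=\lceil N^{3/4}\rceil,\qquad n\in\{s,2s,\dots,N\},\qquad m=n+K\le2N,
\]
and $w_j=j!\binom jn2^{j-n}$ for $n\le j\le2N$. The aim of the section is the following result.

\begin{theorem}\label{Qn}
Assume \textup{(P)}. For each large $N$ there is $\eps$ with $\arg\eps=\varphi$ and $\kappa\le N|\eps|\le2\kappa$ such that, for $y=e^{-\eps}$ and every $n\in\{s,2s,\dots,N\}$, some $Q_n\in\cP_m$ satisfies:
\begin{enumerate}
\item[\textup{(a)}] $u_y[z^jQ_n]=0$ for $0\le j<n$, and $|u_y[z^jQ_n]|\le w_j$ for $n\le j\le2N$;
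\item[\textup{(b)}] $|Q_n|\le|L_m|$ on $\Sigma_{\pi/4}$;
\item[\textup{(c)}] $\max_{[-2N,-N]}|Q_n/L_m|\ge e^{-o(N)}$.
\end{enumerate}
\end{theorem}

We obtain $Q_n$ by maximising a determinant. Define functionals on $\cP_m$ by
\[
r_j(p)=\frac{u_y[z^jp]}{w_j}\quad(n\le j\le2N),\qquad e_x(p)=\frac{p(x)}{L_m(x)}\quad(x\in\Sigma_{\pi/8}).
\]
We call the $r_j$, together with the $e_x$ for $x\in\Sigma_{\pi/4}$, the \emph{test functionals}. Given functionals $\lambda_1,\dots,\lambda_K$, apply
\[
u_y[z^i\,\cdot\,]/i!\quad(0\le i<n),\qquad\lambda_1,\dots,\lambda_K
\]
to the basis $L_0,\dots,L_{m-1}$, and let $D_y(\lambda_1,\dots,\lambda_K)$ be the determinant of the resulting matrix.

Suppose that the $\lambda$'s are $r_{j_1},\dots,r_{j_k}$, with distinct indices, and $e_{x_1},\dots,e_{x_{K-k}}$. Put $V(z)=\prod_b(z-x_b)$ and $I=\{0,\dots,n-1,j_1,\dots,j_k\}$. In the monic basis $1,\dots,z^{K-k-1},V,\dots,z^{n+k-1}V$ the matrix is block triangular, so
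\begin{equation}\label{block}
D_y=\pm\frac{\prod_{a<b}(x_b-x_a)\;\det\big(u_y[z^{i+j}V]\big)_{i\in I,\;0\le j<n+k}}
{\prod_{i<n}i!\;\prod_{j<m}j!\;\prod_lw_{j_l}\;\prod_bL_m(x_b)}.
\end{equation}

\begin{lemma}\label{upper}
For large $N$, we have $|D_y|\le(2N+1)^{2N}$ in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $0\le y\le1$ and all $x_b\in\Sigma_{\pi/8}$;
\item[\textup{(ii)}] $|y|\le1$ and all $x_b<0$;
\item[\textup{(iii)}] $y=e^{-\eps}$ with $\arg\eps=\varphi$, and all $x_b\in\Sigma_{\pi/4}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By row operations, we may replace $z^i/i!$ with $\pm L_i$ for $i<n$. We may also replace each $z^j/w_j$ with its component orthogonal to $\cP_n$. By \eqref{Lag}, that component has norm at most
\[
\frac{j!}{w_j}\sum_{a\ge n}\binom ja\le\frac{j!}{w_j}\binom jn\sum_{a\ge n}\binom{j-n}{a-n}=1.
\]
By Lemmas \ref{real}(a) and \ref{eval}, every row now has Euclidean norm at most $2N+1$. Hadamard's inequality gives the bound.

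(ii) The Toeplitz matrix of $V$ is a product of nonnegative bidiagonal matrices. By the Cauchy--Binet formula, the determinant in \eqref{block}, with $I$ in increasing order, is a nonnegative combination of Hankel minors of order $n+k\ge N/q$. By (P), it has nonnegative coefficients in $y$. Hence $|D_y|\le|D_1|$, and (i) applies.

(iii) Let $\beta=1-2\varphi/\pi\ge6/7$ and $\theta_b=\arg(-x_b)\in[-3\pi/4,3\pi/4]$. On the strip $0\le\Imag\zeta\le1$, put
\[
\eps(\zeta)=\eps\,e^{-\pi(\zeta-i\beta)/2},\qquad x_b(\zeta)=x_b\,e^{\theta_b(\zeta-i\beta)/\beta}.
\]
Then $\arg\eps(\zeta)=\frac\pi2(1-\Imag\zeta)$ and $\arg(-x_b(\zeta))=\theta_b\Imag\zeta/\beta$. So $y(\zeta)=e^{-\eps(\zeta)}$ lies in the closed unit disc, and $x_b(\zeta)\in\Sigma_{\pi/8}$.

The determinant formed with $y(\zeta)$ and $x_b(\zeta)$ is holomorphic in $\zeta$. It is bounded on the strip, by Lemma \ref{eval} and \eqref{cn}. Case (ii) applies on $\Imag\zeta=0$, and case (i) applies on $\Imag\zeta=1$. The three-lines theorem gives the bound at $\zeta=i\beta$.
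\end{proof}

\begin{lemma}\label{lower}
Let $x_b=-N-b$ for $1\le b\le K$, and let $y=e^{-\kappa/N}$. Then
\[
|D_y(e_{x_1},\dots,e_{x_K})|\ge\exp\big(-O(N^{3/2}\log N)\big).
\]
\end{lemma}
\begin{proof}
For a polynomial $U$, write $H[U]=\det\big(\int_0^\infty z^{i+j}U(z)e^{-z}\dd z\big)_{0\le i,j<n}$. On $\R^+$ we have $V(\xi_Nz)\ge\xi_N^KV(z)$. So Lemma \ref{real}(b) shows that the determinant in \eqref{block} is at least $N^{-n}\xi_N^{n^2+nK}H[V]$.

Let $U$ be a partial product of $V$. By Heine's formula, $H[(z-x)U]/H[U]=\prod_k(z_k^U-x)$, where the $z_k^U$ are the zeros of the $n$th orthogonal polynomial for the weight $Ue^{-z}$. Since $U$ is nondecreasing on $\R^+$, these zeros are at least as large as the corresponding zeros of $L_n$ \cite[Th.~6.12.2]{Szego}. Therefore
\[
H[V]\ge\prod_{j<n}j!^{\,2}\;\prod_{b=1}^Kn!\,L_n(x_b).
\]
The three-term recurrence gives $0<L_{j+1}(x_b)\le(2N+2)L_j(x_b)$. Also, the Vandermonde product in \eqref{block} has modulus at least $1$. Altogether,
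\[
|D_y|\ge N^{-n}\,\xi_N^{n^2+nK}\,m^{-K^2}(2N+2)^{-K^2},
\]
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Qn}]
Take the points $x_b$ of Lemma \ref{lower}. Consider the product, over the $q$ values of $n$, of the quantities $(2N+1)^{-2N}D_y(e_{x_1},\dots,e_{x_K})$ with $y=e^{-\tau/N}$. It is holomorphic for $\Real\tau>0$. By Lemma \ref{upper}(ii), each factor has modulus at most $1$ there. At $\tau=\kappa$, the product has modulus at least $\exp(-O(N^{3/2}\log N))$.

By the two-constants theorem, a lower bound of the same form holds at some point $\tau$ of the segment $[\kappa e^{i\varphi},2\kappa e^{i\varphi}]$. We take $\eps=\tau/N$. Then the estimate of Lemma \ref{lower} holds at $y=e^{-\eps}$ for all $q$ values of $n$ at once.

Fix $n$, and let $\mathcal Q=\{p\in\cP_m:u_y[z^ip]=0\text{ for }i<n\}$. As $D_y$ is not identically zero, $\dim\mathcal Q=K$, and $D_y$ is a nonzero alternating form in the restrictions of its arguments to $\mathcal Q$.

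Choose test functionals $\lambda_1,\dots,\lambda_K$ for which $|D_y|$ is at least half of its supremum over all test functionals. This supremum is at most $(2N+1)^{2N}$ by Lemma \ref{upper}(iii). Let $p_1,\dots,p_K$ be the basis of $\mathcal Q$ dual to $\lambda_1,\dots,\lambda_K$. By Cramer's rule, $|\lambda(p_b)|\le2$ for every test functional $\lambda$. Moreover,
\[
\big|\det(e_{x_a}(p_b))_{a,b}\big|=\frac{|D_y(e_{x_1},\dots,e_{x_K})|}{|D_y(\lambda_1,\dots,\lambda_K)|}\ge\exp\big(-O(N^{3/2}\log N)\big).
\]
Hence some entry $e_{x_a}(p_b)$ has modulus at least $K^{-1}\exp(-O(N^{3/4}\log N))=e^{-o(N)}$. The polynomial $Q_n=p_b/2$ has the required properties.
\end{proof}

\section{Pad\'e-type approximants and the exponential generating function}\label{Pade}
We now turn the information on $Q_n$ into information on $f_y$. We write $\partial=\dd/\dd t$. We call polynomials $\Phi_N$ \emph{admissible} if
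\[
\Phi_N(z)=\sum_j\phi_j\,(z/N)^j,\qquad\sum_j|\phi_j|=1,\qquad\deg\Phi_N=o(N).
\]
For such polynomials, $|\Phi_N(N\zeta)|\le e^{o(N)}$ on bounded sets. Also, for fixed $\rho>0$ and large $N$, Cauchy's estimates give
\begin{equation}\label{Cauchy}
|\Phi_N(\partial)g(t)|\le\sup_{|t'-t|\le\rho}|g(t')|
\end{equation}
for every $g$ holomorphic on that disc.

\begin{theorem}\label{approx}
Assume \textup{(P)}. There is an absolute constant $r\in(0,1/32]$ with the following property. Given $\varphi\in(0,\pi/14]$, $\kappa>0$ and $\eta\in(0,1)$, there are, for a sequence $N\to\infty$, numbers $\eps$ with $\arg\eps=\varphi$ and $\kappa\le N|\eps|\le2\kappa$, admissible polynomials $\Phi_N$, and entire functions $g_N$ such that, with $y=e^{-\eps}$,
\begin{align}
|g_N(t)|&\le e^{\eta N(1+|t|)}&&\text{for }|\arg(-t)|\le\pi/6,\label{g1}\\
|g_N(t)-\Phi_N(\partial)f_y(t)|&\le e^{-N/10}&&\text{for }|t+r|\le r/10.\label{g2}
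\end{align}
\end{theorem}

\begin{proof}
We apply Theorem \ref{Qn}, with $q$ to be chosen in Step 2. We add $n=0$ to the list of degrees by setting $Q_0=1$, which satisfies Theorem \ref{Qn}(a) by \eqref{cn}. Let
\[
S(x)=\sum_{j<4N}c_jx^{-j-1},
\]
let $A_n$ be the polynomial part of $Q_nS$, and put $\pi_n=A_n/Q_n$. Thus $\pi_0=0$.

\smallskip\noindent\emph{Step 1: the remainders.}
Write $Q_nS-A_n=\sum_{j<4N}d_jx^{-j-1}$. For $j\le2N$ we have $d_j=u_y[z^jQ_n]$. If $|x|\ge8N$, these terms contribute at most
\[
n!\,|x|^{-n-1}\sum_{l\ge0}\binom{n+l}{n}\Big(\frac{4N}{|x|}\Big)^l\le n!\,|x|^{-n}e^{16N^2/|x|}.
\]
On $[-2N,-N]$ we have $|Q_n(x)|\le(|x|+4m)^m/m!\le e^{10N}$. By Bernstein's lemma and Cauchy's estimates, the coefficient of $z^i$ in $Q_n$ is at most $C^NN^{-i}$, with $C$ absolute. By \eqref{cn}, the terms with $j>2N$ therefore contribute at most $C_1^N(N/|x|)^{2N}$, with $C_1$ absolute.

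Since $n!\,|x|^{-n}\ge e^{-2N}(N/|x|)^N$, there is an absolute constant $R_0\ge8$ such that
\begin{equation}\label{rem}
|Q_nS-A_n|\le2\,n!\,|x|^{-n}e^{16N^2/|x|}\qquad\text{for }|x|\ge R_0N.
\end{equation}
We enlarge $R_0$ so that, for $n=N$, the right-hand side is at most $e^{-2N}$.

\smallskip\noindent\emph{Step 2: consecutive approximants.}
Let $n'=n+s\le N$. Then $\pi_{n'}-\pi_n=P_n/(Q_nQ_{n'})$, where
\[
P_n=Q_{n'}(Q_nS-A_n)-Q_n(Q_{n'}S-A_{n'})
\]
is a polynomial. As $Q_nS-A_n=O(x^{-n-1})$, and likewise for $n'$, the degree of $P_n$ is less than $s+K$.

Let $R\ge3R_0$. On $[-2RN,-RN]$, Theorem \ref{Qn}(b) gives $|Q_n(x)|\le|x|^ne^{16N/R+o(N)}/n!$, and the same holds for $n'$. Together with \eqref{rem}, this yields
\[
|P_n(x)|\le e^{32N/R+o(N)}\Big(|x|^s\frac{n!}{n'!}+|x|^{-s}\frac{n'!}{n!}\Big)\le e^{32N/R+o(N)}(2eRq)^{N/q}
\]
on that segment. By Bernstein's lemma, the same bound holds on the disc $|x|\le RN$ with an extra factor $C^{s+K}$, where $C$ is absolute. We choose first $R$ and then $q$ so large that
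\begin{equation}\label{Pn}
|P_n(x)|\le e^{\eta N/2}\qquad\text{for }|x|\le RN.
\end{equation}

\smallskip\noindent\emph{Step 3: removing the poles.}
Put $v_0=0$ and, for $n>0$,
\[
v_n(\zeta)=\frac1N\log\Big|\frac{Q_n(N\zeta)}{L_m(N\zeta)}\Big|.
\]
These functions are subharmonic in the interior of $\Sigma_{\pi/4}$. By Theorem \ref{Qn}(b),(c) and compactness, all of them tend to $0$ in $L^1_{\rm loc}$. Taking Laplacians, we see that $Q_N(N\zeta)$ has only $o(N)$ zeros in any compact subset of that interior.

Let $\cR=\Sigma_{\pi/3}\cap\{\eta\le|\zeta|\le2R_0\}$. Let $\cR'$ be a compact neighbourhood of $\cR$ contained in $\{|\zeta|\le3R_0\}$ and in the interior of $\Sigma_{\pi/4}$. Let $\Phi_N$ be the polynomial whose zeros are the zeros of $Q_N$ in $N\cR'$, with multiplicity, normalised so as to be admissible. Then $\Phi_N\pi_N$ has no poles in $N\cR'$.

By Lemma \ref{eval}, $|Q_n(N\zeta)|\ge e^{Nv_n(\zeta)-o(N)}$. Summing the $q$ differences $\pi_{n'}-\pi_n$ and using \eqref{Pn}, we get
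\[
\log|(\Phi_N\pi_N)(N\zeta)|\le\eta N/2+o(N)+2N\sum_n|v_n(\zeta)|\qquad\text{on }\cR'.
\]
The left-hand side is subharmonic, so it is at most its mean over a disc of fixed small radius. Hence
\begin{equation}\label{bdd}
|\Phi_N\pi_N|\le e^{\eta N/2+o(N)}\qquad\text{on }N\cR.
\end{equation}
The same argument, applied to $\pi_N-S=-(Q_NS-A_N)/Q_N$ and \eqref{rem}, gives
\begin{equation}\label{arc}
|\Phi_N(\pi_N-S)|\le e^{-2N+o(N)}\qquad\text{on }\Gamma=\{2R_0Ne^{i\theta}:\pi/3\le\theta\le5\pi/3\}.
\end{equation}

\smallskip\noindent\emph{Step 4: the function $g_N$.}
Define
\[
g_N(t)=\frac1{2\pi i}\int_\Gamma e^{tx}\,\Phi_N(x)\pi_N(x)\,\dd x.
\]
We may deform $\Gamma$ into the rest of the boundary of $N\cR$, which consists of two radial segments and an arc of radius $\eta N$. If $|\arg(-t)|\le\pi/6$, then $|e^{tx}|\le1$ on the segments. So \eqref{bdd} gives \eqref{g1}.

Now let $r=1/(4R_0)$ and $|t+r|\le r/10$. On $\Gamma$ we have $|e^{tx}|\le e^N$. By \eqref{arc}, replacing $\pi_N$ with $S$ changes $g_N(t)$ by at most $e^{-N+o(N)}$. On the rest of the circle $|x|=2R_0N$, we have $|S|\le1$ and $\Real(tx)\le-\frac25r|x|=-N/5$. So completing $\Gamma$ to the full circle costs at most $e^{-N/5+o(N)}$.

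The integral over the full circle equals $\Phi_N(\partial)\sum_{j<4N}c_jt^j/j!$. By \eqref{cn} and \eqref{Cauchy}, this differs from $\Phi_N(\partial)f_y(t)$ by $O((3r)^{4N})$. Thus \eqref{g2} holds for large $N$.
\end{proof}

\section{A Stokes phenomenon for the deformed exponential function}\label{Stokes}
This section does not use (P). By \eqref{MRformula}, $f_y$ is meromorphic in the plane when $|y|<1$. We describe it along the negative axis, up to the point where a second saddle point becomes as large as the first.

\begin{theorem}\label{stokes}
Fix a sufficiently small $\varphi>0$, and let $y=e^{-\eps}$ with $\eps=he^{i\varphi}$ and $h\to0^+$. There are $t_*<-1$, a disc $B$ centred at $t_*$, and a holomorphic function $\Theta$ on $B$, with
\[
\Real\Theta(t_*)=0,\qquad\Real\Theta<0\ \text{ on }B\cap(t_*,0),\qquad\Theta''\ne0\ \text{ on }B,
\]
such that the following hold for small $h$.
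\begin{enumerate}
\item[\textup{(a)}] Each point of $(t_*,0)$ has a neighbourhood on which $f_y$ is holomorphic and bounded uniformly in $h$.
\item[\textup{(b)}] On $B$ we have $f_y=f^\circ_h+\psi_h$, where $f_h^\circ$ is holomorphic and bounded uniformly in $h$. Near each point of $B\cap(t_*,0)$, we have $\psi_h=\exp(\Psi_h/h)$ with $\Psi_h$ holomorphic and $\Psi_h\to\Theta$ uniformly.
\end{enumerate}
\end{theorem}

We start from an integral representation. Since $\Real\eps>0$,
\[
Z(\sigma):=\sum_{n\ge0}e^{-\eps n^2/2}\frac{(\sigma/\eps)^n}{n!}
=\frac1{\sqrt{2\pi\eps}}\int_\R\exp\Big(\frac{\sigma e^{iw}-w^2/2}{\eps}\Big)\dd w.
\]
We have $F(x)=Z(\eps e^{\eps/2}x)$, so
\begin{equation}\label{fZ}
f_y(t)=e\,(y-1)\,\partial\log Z(\sigma),\qquad\text{where}\quad\sigma=\frac{\eps e^{\eps/2}}{e\,(y-1)}\,t=-\frac te\,(1+O(h)).
\end{equation}
We use the variable $W$ defined by $\sigma=We^W$, near the positive real axis. Shifting the contour to $w=iW+u$, we find
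\begin{equation}\label{ZW}
Z=\frac{e^{(W^2/2+W)/\eps}}{\sqrt{2\pi\eps}}\int_\R e^{-G_W(u)/\eps}\,\dd u,\qquad G_W(u)=\frac{u^2}2+W(1+iu-e^{iu}).
\end{equation}

\begin{lemma}\label{phase}
Let $\varphi$ be sufficiently small, $W>0$ and $A=W\tan\varphi$. There is $c>0$ such that $\Real(e^{-i\varphi}G_W(u))\ge cu^2$ for all real $u$ if $A\le3$, and for all real $u\notin(-3\pi,-\pi)$ if $A\le4$. The same holds for all complex numbers sufficiently close to $W$.
\end{lemma}
\begin{proof}
We have
\[
\frac{\Real(e^{-i\varphi}G_W(u))}{\cos\varphi}=\frac{u^2}2+W(1-\cos u)+A(u-\sin u).
\]
Divided by $u^2$, this has positive limits at $0$ and at $\pm\infty$. It is positive for $u>0$. So it suffices to prove, for the relevant $v=-u>0$, that
\[
A(v-\sin v)<v^2/2+W(1-\cos v).
\]
This is clear if $A\le1$. It also holds if $A\le4$ and $v\ge10$.

Let $1\le A\le4$ and $v\le10$. Since $6\pi<2\pi^2$, there is an absolute $\delta\in(0,1)$ such that the inequality holds whenever $A\le3$ and $|v-2\pi|\le\delta$. For $|v-2\pi|\ge\delta$, the ratio $(v-\sin v)/(1-\cos v)$ is bounded. There the inequality holds because $W\ge\cot\varphi$ is large.

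The last claim follows from $|1+iu-e^{iu}|\le u^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stokes}]
Near a real $W$ with $A\le3$, Lemma \ref{phase} and Laplace's method give
\begin{equation}\label{one}
Z=e^{(W^2/2+W)/\eps}\,(1+W)^{-1/2}\,(1+o(1))
\end{equation}
uniformly.

Near the range $3\le A\le4$, write $Z=Z_0+Z_1$, where $Z_1$ is the contribution of $[-3\pi,-\pi]$ to \eqref{ZW}. Both terms are holomorphic in $W$, and $Z_0$ satisfies \eqref{one}. We now estimate $Z_1$. In the following, $O$-constants are absolute, and $W\asymp1/\varphi$ is large.

The equation $G_W'(u)=0$ reads $e^{iu}=1-iu/W$. By the contraction principle, it has a solution $u_1=-2\pi+O(1/W)$, which is holomorphic in $W$. Put $W_1=We^{iu_1}=W-iu_1$. Then
\[
W_1e^{W_1}=\sigma,\qquad G_W(u_1+u)=G_W(u_1)+G_{W_1}(u).
\]
We deform $[-3\pi,-\pi]$ into $u_1+[-\pi,\pi]$ and two connecting segments of length $O(1/W)$. The real part of $e^{-i\varphi}W_1$ is large, and its imaginary part is $O(1)$. Hence $\Real(e^{-i\varphi}G_{W_1}(u))$ is at least $cu^2$ on $[-\pi,\pi]$, and it is positive on the connecting segments. Laplace's method gives
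\[
\frac{Z_1}{Z_0}=\Big(\frac{1+W}{1+W_1}\Big)^{1/2}e^{\Theta/h}(1+o(1)),\qquad\Theta=-e^{-i\varphi}G_W(u_1).
\]

We have $G_W(u_1)=G_W(-2\pi)+O(1/W)=2\pi^2-2\pi iW+O(1/W)$. For real $W$, it follows that
\[
\Real\Theta=2\pi(A-\pi)\cos\varphi+O(\varphi).
\]
This is negative at $A=3$ and positive at $A=4$. Let $W_*$ be its first zero in that range, and put $t_*=-eW_*e^{W_*}$. From now on we regard $\Theta$ as a function of $t=-e\sigma$. Differentiation gives
\[
\frac{\dd\Theta}{\dd\sigma}=e^{-i\varphi}\,\frac{W_1-W}{\sigma},\qquad
\frac{\dd^2\Theta}{\dd\sigma^2}=e^{-i\varphi}\,\frac{W_1-W}{\sigma^2}\Big(\frac1{(1+W)(1+W_1)}-1\Big),
\]
and neither derivative vanishes.

Near any real $W<W_*$ in the range $3\le A\le4$, the ratio $Z_1/Z_0$ tends to $0$. So \eqref{one} holds near every $W\in(0,W_*)$, and (a) follows from \eqref{fZ} and Cauchy's estimates.

For (b), take a small disc $B$, and put
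\[
f_h^\circ=e\,(y-1)\,\partial\log Z_0,\qquad\psi_h=e\,(y-1)\,\partial\log(1+Z_1/Z_0).
\]
The function $f^\circ_h$ is bounded, as in (a). By the above and \eqref{fZ}, $Z_1/Z_0=\exp(\Theta_h/h)$ with $\Theta_h\to\Theta$ uniformly on $B$. Thus
\[
\psi_h=\frac{e\,(y-1)}{h}\,\frac{\Theta_h'}{1+Z_1/Z_0}\,e^{\Theta_h/h}.
\]
Near a point where $\Real\Theta<0$, the factor in front of the exponential converges uniformly to a function without zeros. It can therefore be absorbed into the exponent.
\end{proof}

\section{Proof of the main theorem}\label{Proof}
It remains to show that an admissible differential operator cannot remove the exponentially small term $\psi_h$. This is where the condition $\Theta''\ne0$ is used.

\begin{lemma}\label{survive}
Let $N\to\infty$ with $\kappa\le Nh\le2\kappa$, and let $\Phi_N$ be admissible. Suppose that $\psi_h=\exp(\Psi_h/h)$, where $\Psi_h$ is holomorphic and $\Psi_h\to\Theta$ uniformly on a disc $D$ centred at $t_0$. If $\Theta''(t_0)\ne0$, then
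\[
\liminf\;h\log\sup_D|\Phi_N(\partial)\psi_h|\ge\Real\Theta(t_0).
\]
\end{lemma}
\begin{proof}
By Bernstein's lemma, the maximum of $|\Phi_N(\zeta/h)|$ on any fixed disc is at least $e^{-o(N)}$. Letting the radius shrink slowly, we find $\zeta_h\to\Theta'(t_0)$ with $|\Phi_N(\zeta_h/h)|\ge e^{-o(N)}$. As $\Theta''(t_0)\ne0$, there are points $t_h\to t_0$ with $\Psi_h'(t_h)=\zeta_h$.

Choose $\alpha$ such that $e^{2i\alpha}\Theta''(t_0)<0$. For small $\rho>0$, put
\[
\gamma=t_h+e^{i\alpha}[-\rho,\rho],\qquad k(t)=\exp\Big(-\frac{\Psi_h(t_h)+\zeta_h(t-t_h)}{h}\Big).
\]
On $\gamma$ we have $|k\psi_h|\le e^{-c|t-t_h|^2/h}$. By Laplace's method, $|\int_\gamma k\psi_h\,\dd t|$ is asymptotic to a positive multiple of $\sqrt h$.

Repeated integration by parts gives
\[
\int_\gamma k\,\Phi_N(\partial)\psi_h\,\dd t=\Phi_N(\zeta_h/h)\int_\gamma k\psi_h\,\dd t+\text{boundary terms}.
\]
We estimate the derivatives of $\psi_h$ at the endpoints by Cauchy's formula, on discs of fixed radius much smaller than $\rho^2$. Since $\deg\Phi_N=o(N)$, the boundary terms are at most $e^{o(N)-c\rho^2/(2h)}$. So the left-hand side has modulus at least $e^{-o(N)}$.

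Finally, $|k|\le\exp\big((-\Real\Theta(t_0)+O(\rho)+o(1))/h\big)$ on $\gamma$. Letting $\rho\to0$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (P), and fix $\varphi\le\pi/14$ for which Theorem \ref{stokes} holds. Shrinking $B$, we may suppose that it lies in the sector $|\arg(-t)|<\pi/6$. Let $B_1$ and $B_2$ be the concentric discs with one half and one quarter of its radius. We make the following choices, none of which depends on $\kappa$ or $\eta$.
\begin{itemize}
\item Take a small closed disc $D_1\subset B_1$ centred on $(t_*,0)$, and $c>0$, such that Theorem \ref{stokes}(b) applies and $\Real\Theta\le-2c$ on a neighbourhood of $D_1$. Let $\omega$ be the two-constants exponent for $D_1$ and $\overline{B_2}$ in $B_1$.
\item Take $t_2\in B_2\cap(t_*,0)$ with $\Real\Theta(t_2)>-\omega c/4$, and a small closed disc $D_2\subset B_2$ centred at $t_2$ on which Theorem \ref{stokes}(b) applies.
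\item Let $D_0=\{|t+r|\le r/10\}$. By Theorem \ref{stokes}(a) and \eqref{cn}, if $D_1$ and $D_2$ are small enough, there is a bounded domain $\Omega\supset D_0\cup D_1\cup D_2$ in the sector such that $f_y$ is holomorphic and uniformly bounded near $\overline\Omega$. Let $\omega'$ be the two-constants exponent for $D_0$ and $D_1\cup D_2$ in $\Omega$, and put $T=1+\sup_{\Omega\cup B}|t|$.
\end{itemize}
Now choose $\kappa\ge40c/\omega'$. Then choose $\eta$ with $\eta T<\omega'/20$ and $2\kappa\eta T\le\omega c/4$. Apply Theorem \ref{approx}, and write $h=|\eps|$, so that $\kappa/h\le N\le2\kappa/h$. All the estimates below hold for large $N$.

By \eqref{g1} and \eqref{Cauchy}, the function $g_N-\Phi_N(\partial)f_y$ is bounded by $2e^{\eta TN}$ on $\Omega$. By \eqref{g2} and the two-constants theorem,
\begin{equation}\label{close}
|g_N-\Phi_N(\partial)f_y|\le e^{-\omega'N/20}\le e^{-2c/h}\qquad\text{on }D_1\cup D_2.
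\end{equation}

The function $E_N=g_N-\Phi_N(\partial)f_h^\circ$ is holomorphic on the whole of $B_1$, and there
\[
|E_N|\le2e^{\eta TN}\le2e^{\omega c/(4h)}.
\]
By \eqref{close}, $E_N$ differs from $\Phi_N(\partial)\psi_h$ by at most $e^{-2c/h}$ on $D_1\cup D_2$. In particular, \eqref{Cauchy} and the choice of $D_1$ give $|E_N|\le e^{-c/h}$ on $D_1$. A second use of the two-constants theorem gives $|E_N|\le2e^{-3\omega c/(4h)}$ on $B_2$. Therefore
\[
\sup_{D_2}|\Phi_N(\partial)\psi_h|\le3e^{-3\omega c/(4h)}.
\]
This contradicts Lemma \ref{survive}, because $\Real\Theta(t_2)>-\omega c/4$. Hence (P) is false.
\end{proof}

\section*{Final remarks}
The sequence $(I_{n+1}(y))_{n\geq0}$ is a Stieltjes moment sequence for every $y\ge0$, its $2\times2$ Hankel minors have nonnegative coefficients, and it is the product of $n!$ with a sequence that has a totally positive production matrix. Theorem \ref{main} shows that these properties together do not imply coefficientwise Hankel-total positivity. The obstruction comes from a Stokes phenomenon that only affects large minors, which may explain why computations did not reveal it. It would be interesting to find an explicit minor with a negative coefficient, and the least order of such a minor.

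Sections \ref{Quasi} and \ref{Pade} use nothing about trees beyond \eqref{cn} and Lemma \ref{real}. Theorem \ref{approx} is therefore a necessary condition for the coefficientwise Hankel-total positivity of any sequence of polynomials that satisfies those estimates, and it can be used to test other conjectures.

Our argument does not decide whether the Hankel minors have nonnegative coefficients in the variable $v=y-1$, which is the natural variable for connected graphs. Nor does it bear on Sokal's conjecture for the Graham--Knuth--Patashnik recurrence, whose $2\times2$ case is treated in \cite{Salas}.

\end{document}
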